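\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{All invariant subspaces of interacting boson systems under rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every subspace that is invariant under all two-body interactions
for $N$ harmonically trapped bosons at angular momentum $L$, with no
restriction on $N$ or $L$. Once the center of mass and the known ladder of
solvable states are separated, the interactions act irreducibly. This yields
the complete list of eigenstates that do not depend on the interaction, and it
shows that time-dependent interactions generate all special unitary
transformations of the remaining blocks.
\end{abstract}

\maketitle

Rotating bosons with weak interactions occupy the lowest Landau level of their
trap and pose one of the few many-body problems of this kind with exact
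solutions \cite{Wilkin,Mottelson,Viefers}. For $N$ bosons with a repulsive
contact interaction and angular momentum $2\le L\le N$, Bertsch and Papenbrock
\cite{Bertsch} found numerically that the lowest energy is linear in $L$ and
that the wave function is an elementary symmetric polynomial. Analytical
derivations of this eigenstate and its energy followed
\cite{Jackson,Smith,PapBert}. Papenbrock and Bertsch \cite{PB} traced the
solution to an $L$-dimensional subspace that is invariant under a wide class of
two-body interactions, and they found two more interaction-independent states at
$L=4$ and $L=5$. Huang \cite{Huang} also obtained the ladder of solvable states
for arbitrary central potentials. Hussein, Vorov and Van Isacker
\cite{Hussein,Vorov} gave conditions under which it contains the ground state,
and De Clerck and Evnin \cite{DeClerck} connected it with periodic mean-field
motion. Bardek and Meljanac \cite{Bardek} worked through $L\le 6$ and noted
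that the other wave functions depend on the interaction at $L=6$. To our
knowledge it has remained open whether further solvable states or invariant
subspaces appear at larger $L$, in particular for $L>N$.

This paper answers the question for all $N$ and $L$ by decomposing Hilbert space
into irreducible blocks. The main tool is an exact rule that relates the
angular momentum an interaction can give to a pair of particles to the angular
momentum already carried by a triple. We consider $N\ge 3$ bosons in two
dimensions\footnote{For $N=2$ the relative angular momentum labels all intrinsic
states, and there is nothing to prove.} with coordinates $z_j=x_j+iy_j$. Up to a
common Gaussian factor, the lowest oscillator states at angular momentum $L$ form
the space ${\cal H}_L$ of symmetric homogeneous polynomials of degree $L$. The
scalar product has the weight $\exp(-\sum_j|z_j|^2)$.

A polynomial can be expanded in powers of $z_i-z_j$, with coefficients that
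depend on $z_i+z_j$ and on the other coordinates. Let $\hat P^m_{ij}$ be the
orthogonal projector that retains the $m$th power. A weak two-body interaction
with translational and rotational symmetry acts on ${\cal H}_L$ as
\begin{equation}
\label{ham}
\hat V=\sum_{m}v_m\hat H_m,\qquad \hat H_m=\sum_{i<j}\hat P^m_{ij},
\end{equation}
where the real numbers $v_m$ are Haldane's pseudopotentials \cite{Haldane}.
Only even $m\le L$ contribute. This is the class studied in ref.~\cite{PB},
because the operators used there are triangular combinations of the $\hat H_m$,
\[
\sum_{i<j}(z_i-z_j)^r(\partial_i-\partial_j)^r
=2^r\sum_{m\ge r}\frac{m!}{(m-r)!}\,\hat H_m .
\]
The cases $r=0$ and $r=1$ give the sum rules
\begin{equation}
\label{sum}
\sum_m\hat H_m=\frac{N(N-1)}{2},\qquad
\sum_m m\,\hat H_m=\frac{N}{2}\,(L-\hat L_c).
\end{equation}
Here $\hat L_c=z_c\sum_j\partial_j$ is the angular momentum of the center of mass
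$z_c=\sum_jz_j/N$. We call a subspace {\it invariant} if every interaction
(\ref{ham}) maps it into itself, and {\it irreducible} if it has no invariant
subspace other than zero and itself. Since $\hat V$ is Hermitian, the orthogonal
complement of an invariant subspace is invariant.

Let ${\cal I}_l\subset{\cal H}_l$ consist of the translationally invariant
polynomials. The eigenspace of $\hat L_c$ in ${\cal H}_L$ with eigenvalue $L-l$ is
$z_c^{L-l}{\cal I}_l$, and $\hat V$ commutes with multiplication by $z_c$. We
write $e_\lambda$ for the elementary symmetric polynomials and set
$\tilde e_\lambda=e_\lambda(z_1-z_c,\ldots,z_N-z_c)$. Thus $\tilde e_0=1$, and
$\tilde e_\lambda=0$ for $\lambda=1$ or $\lambda>N$. The products
\begin{equation}
\label{basis}
\tilde e_{\lambda_1}\tilde e_{\lambda_2}\cdots\tilde e_{\lambda_k},\qquad
N\ge\lambda_1\ge\ldots\ge\lambda_k\ge2,\qquad \sum_i\lambda_i=l,
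\end{equation}
form a basis of ${\cal I}_l$ \cite{Macdonald,Smith}. Let ${\cal E}_l$ be the span
of $\tilde e_l$ and let ${\cal R}_l$ be its orthogonal complement in
${\cal I}_l$. The dimension $d_l$ of ${\cal R}_l$ is the number of partitions of
$l$ into two or more parts between $2$ and $N$. It is positive exactly for
$l\ge4$. We have
\begin{equation}
\label{main}
{\cal H}_L=\bigoplus_{l=0}^L
\left(z_c^{L-l}{\cal E}_l\;\oplus\;z_c^{L-l}{\cal R}_l\right).
\end{equation}
The blocks $z_c^{L-l}{\cal E}_l$ make up the ladder of ref.~\cite{PB}. Our main
result is the following. {\it For all $N\ge3$ and all $L$, each nonzero block in
eq.~(\ref{main}) is invariant and irreducible, and every invariant subspace of
${\cal H}_L$ is a sum of such blocks.}

We begin the proof by looking at a single pair. A state in ${\cal I}_l$ is
determined by its values on the plane $\sum_jz_j=0$. From now on we work on this
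plane, where $\tilde e_\lambda=e_\lambda$. Let $n=N-2$ and $z'=(z_3,\ldots,z_N)$,
and let $e'_\lambda$ denote the elementary symmetric polynomials of $z'$, with
$e'_{-1}=0$. We put
\begin{equation}
\label{pair}
z_1=u+t,\qquad z_2=u-t,\qquad u=-\tfrac12e_1' .
\end{equation}
Then $t$ and $z'$ are independent coordinates on the plane, and $\hat P_{12}^m$
retains the term with $t^m$. In these coordinates
\[
e_\lambda=e'_\lambda+2u\,e'_{\lambda-1}+(u^2-t^2)\,e'_{\lambda-2},
\qquad 2\le\lambda\le N .
\]
We define the {\it order} $k$ of a nonzero state $\psi\in{\cal I}_l$ as the
largest number of factors in its expansion in the basis (\ref{basis}). Let
$F(e_2,\ldots,e_N)$ collect the terms with $k$ factors. The coefficient of
$t^{2k}$ in $\psi$ is $(-1)^kF(1,e_1',\ldots,e_n')$. It is not zero, because $F$
is homogeneous and $e_1',\ldots,e_n'$ are algebraically independent. A state of
order $k$ therefore has degree exactly $2k$ in $t$. As
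$\langle\psi|\hat H_m|\psi\rangle=\binom N2\|\hat P^m_{12}\psi\|^2$, we obtain
\begin{equation}
\label{order}
\hat H_{2k}\psi\ne0,\qquad \hat H_m\psi=0\quad\mbox{for $m>2k$}.
\end{equation}
The states of order at most one are those in ${\cal E}_l$. Only $\hat H_0$ and
$\hat H_2$ act on them, and the sum rules (\ref{sum}) fix the action of both.
This recovers the known result \cite{PB,Huang,Hussein}
\begin{equation}
\label{ladder}
\hat V\tilde e_l=E_l\,\tilde e_l,\qquad
E_l=\frac{N(N-1)}2\,v_0+\frac{Nl}4\,(v_2-v_0).
\end{equation}
In particular, ${\cal E}_l$ and ${\cal R}_l$ are invariant.

Next we look at a triple. For $i=1,2,3$ let $z_i=w+X_i$, where $X_1+X_2+X_3=0$
and $w=-\frac13\sum_{j>3}z_j$. We expand
\begin{equation}
\label{triple}
\psi=\sum_{\nu=0}^M\Phi_\nu(X;z_4,\ldots,z_N),\qquad \Phi_M\ne0,
\end{equation}
where $\Phi_\nu$ is homogeneous of degree $\nu$ in $X=(X_1,X_2,X_3)$. Each
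$\Phi_\nu$ is symmetric in $X$ and, separately, in the other arguments. The
number $M$ is the largest relative angular momentum of three particles in
$\psi$. Since $t=(X_1-X_2)/2$, and since each $e_\lambda$ is at most cubic in
$X$, we have $2k\le M\le3k$. We now derive the rule
\begin{equation}
\label{rule}
\max_{\hat V}\,\big(\mbox{order of }\hat V\psi\big)=\lfloor M/2\rfloor .
\end{equation}

It suffices to examine the interactions $\hat T_s=\sum_m(1-2s)^m\hat H_m$, which
span all others as $s$ varies. They act by moving two particles toward each
other,
\begin{equation}
\label{shift}
\hat T_s\psi=\sum_{i<j}\psi\big(\ldots,z_i+s(z_j-z_i),\ldots,
z_j+s(z_i-z_j),\ldots\big).
\end{equation}
For $s=1/2$ this is the form of the contact interaction given in ref.~\cite{PB}.
The pair $(1,2)$ only rescales $t$, and a pair within $z'$ changes neither $t$
nor $u$. These terms have degree at most $2k$ in $t$. The pairs $(1,j)$ with
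$j\ge3$ contribute a polynomial $S(t)$, and the pairs $(2,j)$ contribute $S(-t)$.
Hence
\begin{equation}
\label{split}
\hat T_s\psi=S(t)+S(-t)+(\mbox{terms of degree $\le2k$ in $t$}).
\end{equation}
Let $\zeta_j=z_j-u$. After the pair $(1,j)$ has moved, the particles $1,2,j$ are
displaced from $u$ by $(1-s)t+s\zeta_j$, $-t$ and $st+(1-s)\zeta_j$. Their
relative coordinates are therefore $X=t\,a+\zeta_j\,\xi$, with
\[
a=(1-s,\,-1,\,s),\qquad \xi=(s,\,0,\,1-s)-\tfrac13(1,1,1).
\]
We write $z'_{(j)}$ for $z'$ with $z_j$ removed. For a symmetric polynomial $K$
in $n-1$ variables we define
\[
U_0K=\sum_{j=3}^NK(z'_{(j)}),\qquad
U_1K=\sum_{j=3}^N\zeta_jK(z'_{(j)})
=\sum_{j=3}^Nz_jK(z'_{(j)})+\tfrac12e_1'\,U_0K .
\]
Applying the expansion (\ref{triple}) to the triple $(1,2,j)$ gives
\begin{align}
\label{S}
S(t)&=\sum_{j=3}^N\sum_{\nu=0}^M\Phi_\nu(t\,a+\zeta_j\xi;z'_{(j)})\nonumber\\
&=t^M\,U_0\Phi_M(a)
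+t^{M-1}\big[U_0\Phi_{M-1}(a)+\xi\cdot\nabla U_1\Phi_M(a)\big]+\ldots,
\end{align}
where $\nabla$ acts on $X$ and the dots stand for lower powers of $t$. Thus
$\hat T_s\psi$ has degree at most $M$ in $t$, and its order cannot exceed
$\lfloor M/2\rfloor$. If $M\le2k+1$, a constant interaction attains this bound.
It remains to show that the leading even power in eq.~(\ref{S}) survives when
$M\ge2k+2$.

Note first that $U_0$ and $U_1$ are injective. The map $U_0$ sends the monomial
symmetric polynomial with exponents $(\mu_1,\ldots,\mu_{n-1})$ to a positive
multiple of the one with exponents $(\mu_1,\ldots,\mu_{n-1},0)$. It is therefore
injective and preserves the degree in a single variable. If this degree is
$r\ge1$ for $K$, then $e_1'U_0K$ has degree $r+1$ in $z_3$, while
$\sum_jz_jK(z'_{(j)})$ has degree at most $r$. If $K$ is a nonzero constant, then
$U_1K=(1+n/2)Ke_1'$. In both cases $U_1K\ne0$. Note also that every $X$ with
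$X_2\ne0$ is of the form $X=-X_2\,a$, with $s=-X_3/X_2$. The coefficients in
eq.~(\ref{S}) are polynomials in $s$, so an identity that holds for real $s$
holds for these complex values as well.

For even $M$ the coefficient of $t^M$ in eq.~(\ref{split}) is $2U_0\Phi_M(a)$,
and by these remarks it does not vanish for all $s$. For odd $M$ the power $t^M$
cancels, and the coefficient of $t^{M-1}$ is twice the bracket in eq.~(\ref{S}).
Suppose that the bracket vanishes for all $s$. Put $\Theta=U_1\Phi_M\ne0$ and
$\Theta_0=U_0\Phi_{M-1}$. At fixed $\xi$ the bracket is homogeneous in $a$, so
$\Theta_0(X)+\xi\cdot\nabla\Theta(X)=0$ for all $X$ with $X_2\ne0$, where $\xi$
is taken at $s=-X_3/X_2$. Being symmetric in $X$, the functions $\Theta$ and
$\Theta_0$ are polynomials in
\[
p=\tfrac12\sum_iX_i^2,\qquad q=\tfrac13\sum_iX_i^3=X_1X_2X_3 .
\]
With $1-s=-X_1/X_2$ one finds
\[
\xi\cdot\nabla p=sX_1+(1-s)X_3=-\frac{2q}{X_2^2},\qquad
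\xi\cdot\nabla q=sX_1^2+(1-s)X_3^2-\frac{2p}3=\frac q{X_2}-\frac{2p}3 .
\]
Our assumption thus reads
\begin{equation}
\label{quad}
\Big(\Theta_0-\frac{2p}3\,\partial_q\Theta\Big)
+\frac{q}{X_2}\,\partial_q\Theta-\frac{2q}{X_2^2}\,\partial_p\Theta=0 .
\end{equation}
At fixed generic $p$ and $q$, the variable $X_2$ can be any of the three distinct
nonzero roots of $Y^3-pY-q$. The left-hand side of eq.~(\ref{quad}) is quadratic
in $1/X_2$, so all its coefficients vanish. Hence
$\partial_p\Theta=\partial_q\Theta=0$. This is impossible for a nonzero
polynomial that is homogeneous of degree $M>0$ in $X$, and the rule (\ref{rule})
is proved.

The rule at once gives the exact band structure of the Hamiltonian. Let
${\cal W}_k\subset{\cal H}_L$ be spanned by states of order at most $k$ times
powers of $z_c$. The $e_\lambda$ and the $\tilde e_\lambda$ are linear
combinations of one another with coefficients that are polynomials in $z_c$. The
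spaces ${\cal W}_k$ are therefore those of ref.~\cite{PB}, where the inclusion
$\hat V{\cal W}_k\subset{\cal W}_{2k}$ was obtained. From $M\le3k$ we get
\begin{equation}
\label{band}
\hat V\,{\cal W}_k\subset{\cal W}_{\lfloor3k/2\rfloor}.
\end{equation}
This is optimal for $L\ge3k$, since $\tilde e_3^{\,k}$ has $M=3k$. Note that
$\lfloor3k/2\rfloor=k$ only for $k=0$ and $k=1$, which explains the special role
of the ladder.

Let us now consider an arbitrary invariant subspace ${\cal U}\subset{\cal I}_l$
that is not contained in ${\cal E}_l$. Let $k\ge2$ be the largest order that
occurs in ${\cal U}$. By eq.~(\ref{order}) the nonnegative operator $\hat H_{2k}$
is not zero on ${\cal U}$. It thus has an eigenvector $\psi\in{\cal U}$ with
eigenvalue $h>0$, and $\psi$ has order $k$. We write
\[
\hat P^{2k}_{12}\psi=(2t)^{2k}\,G(z'),
\]
where $G\ne0$ is symmetric and homogeneous of degree $b=l-2k$. All states
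$\hat V\psi$ lie in ${\cal U}$, so the rule (\ref{rule}) requires $M\le2k+1$. On
the other hand, $t$ and $X_3=z_3-w$ are independent linear coordinates for $X$.
If $G$ has degree $r$ in $z_3$, it follows that $M\ge2k+r$. Therefore $G$ is at
most linear in each variable. This means that $b\le n$ and, after rescaling
$\psi$, that $G=e'_b$. By permutation symmetry the eigenvalue equation becomes
\begin{equation}
\label{eigen}
h\,\psi=\sum_{i<j}(z_i-z_j)^{2k}\,e_b(z_{(ij)}),
\end{equation}
where $z_{(ij)}$ stands for all coordinates except $z_i$ and $z_j$.

We compare the coefficients of $t^{2k}$ in eq.~(\ref{eigen}). The left-hand side
gives $4^kh\,e_b'$. On the right, the pair $(1,2)$ gives $4^ke_b'$. Pairs within
$z'$ are at most quadratic in $t$ and do not contribute, because $k\ge2$. The
pair $(1,j)$ yields the polynomial
\[
(t-\zeta_j)^{2k}\big[e_b(z'_{(j)})+(u-t)\,e_{b-1}(z'_{(j)})\big],
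\]
in which $t^{2k}$ has the coefficient
$e_b(z'_{(j)})+[2kz_j+(k-\frac12)e_1']\,e_{b-1}(z'_{(j)})$. The pair $(2,j)$ gives
the same coefficient. We sum over $j$ with the help of
$\sum_je_b(z'_{(j)})=(n-b)e_b'$ and $\sum_jz_je_{b-1}(z'_{(j)})=b\,e_b'$ and
arrive at
\begin{equation}
\label{coef}
4^kh\,e_b'=\big[4^k+2n+2(2k-1)b\big]\,e_b'+(2k-1)(n-b+1)\,e_1'e_{b-1}' .
\end{equation}
For $2\le b\le n$ the last term contains $z_3^2$, while no other term does. Thus
$b=0$ or $b=1$, and $k=\lfloor l/2\rfloor$. By eq.~(\ref{eigen}) the subspace
${\cal U}$ then contains the state
\begin{equation}
\label{phi}
\phi_l=\sum_{i<j}(z_i-z_j)^{2k}\,(2z_c-z_i-z_j)^b,\qquad l=2k+b,\quad b=0,1 .
\end{equation}
The right-hand side of eq.~(\ref{coef}) is the coefficient of $t^{2k}$ in
$\phi_l$. Hence $\phi_l\ne0$ and $\hat H_{2k}\phi_l=h_l\phi_l$, with
\begin{equation}
\label{h}
h_{2k}=1+\frac{2N-4}{4^k},\qquad h_{2k+1}=1+\frac{(2k+1)N-4}{4^k}.
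\end{equation}
For $b\le1$ every symmetric polynomial $G$ of degree $b$ is a multiple of $e_b'$.
On ${\cal I}_l$ the operator $\hat H_{2k}$ therefore equals $h_l$ times the
projector onto $\phi_l$.

We have shown that every invariant subspace of ${\cal I}_l$ either lies in
${\cal E}_l$ or contains the one fixed state $\phi_l$. If ${\cal R}_l$ had a
proper nonzero invariant subspace, this subspace and its orthogonal complement in
${\cal R}_l$ would both contain $\phi_l$, which is impossible. So ${\cal R}_l$ is
irreducible. An invariant subspace that contains $\phi_l$ contains all of
${\cal R}_l$, and the only invariant subspaces of ${\cal I}_l$ are thus $0$,
${\cal E}_l$, ${\cal R}_l$ and ${\cal I}_l$. Finally, by eq.~(\ref{sum}),
$\hat L_c$ is itself of the form (\ref{ham}) on ${\cal H}_L$. Every invariant
subspace of ${\cal H}_L$ is therefore the sum of its intersections with the
spaces $z_c^{L-l}{\cal I}_l$. This completes the proof of the main result.

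An eigenstate that is common to all interactions spans an invariant subspace and
must be a one-dimensional block of eq.~(\ref{main}). We therefore ask when
$d_l=1$. This is the case for $l=4$ and $l=5$. Every even $l\ge6$ and every odd
$l\ge9$ has at least two partitions into parts $2$ and $3$. For $l=7$ the
partitions to be counted are $3+2+2$ and, if $N\ge4$, also $4+3$. Up to
normalization, {\it the interaction-independent eigenstates in ${\cal H}_L$ are
exactly}
\begin{align}
\label{list}
&z_c^{L-l}\,\tilde e_l &&\mbox{for $l=0$ and $2\le l\le\min(L,N)$},\nonumber\\
&z_c^{L-l}\,\phi_l &&\mbox{for $l=4,5$ and $l\le L$},\\
&z_c^{L-7}\,\phi_7 &&\mbox{for $N=3$ and $L\ge7$}.\nonumber
\end{align}
The states $\phi_4$ and $\phi_5$ are the two additional solutions of
ref.~\cite{PB}. By eqs.~(\ref{sum}) and (\ref{h}) their energies are
$E_l+h_l(v_0-2v_2+v_4)$, with $E_l$ as in eq.~(\ref{ladder}); see also
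ref.~\cite{Bardek}. The last state, $\phi_7\propto\tilde e_2^{\,2}\tilde e_3$, is
the only intrinsic three-particle state with $l=7$. For $N\ge4$ and $L\ge5$ there
are thus precisely $\min(L,N)+2$ interaction-independent eigenstates, however
large ${\cal H}_L$ may be.

The list does not grow if one admits only Gaussian potentials. The potential
$\exp(-\alpha r^2)$ has $v_m=(1+2\alpha)^{-m-1}$. By Vandermonde's determinant,
any $\lfloor L/2\rfloor+1$ Gaussians of different ranges span all interactions on
${\cal H}_L$.

The classification also limits the linear energy law. Let $E_{\min}(v)$ be the
lowest energy in ${\cal H}_L$ or in ${\cal I}_l$, and suppose that it is a linear
function of the $v_m$ on some open set. Let $\psi$ be a normalized ground state
at one point of this set. The linear function
$\langle\psi|\hat V|\psi\rangle-E_{\min}(v)$ is nonnegative on the set and
vanishes at an interior point, so it vanishes throughout. Thus $\psi$ is an
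eigenstate for an open set of interactions, hence for all of them, and it appears
in the list (\ref{list}). In particular, for $L>N$ the lowest energy at $L_c=0$
is not linear in the $v_m$ on any open set of interactions. The only exceptions
are $(N,L)=(3,4)$, $(3,5)$, $(3,7)$ and $(4,5)$, where this sector has dimension
one. The linear formulas of refs.~\cite{Hussein,Vorov} for these ground states
therefore have no other continuation beyond $L=N$.

Irreducibility can be strengthened to a statement about time evolution. Let
$\mathfrak g$ be the real Lie algebra generated by the operators $i\hat V$ on
${\cal H}_L$. We claim that $\mathfrak g$ contains, for each $4\le l\le L$, all
traceless anti-Hermitian operators on $z_c^{L-l}{\cal R}_l$, extended by zero to
the other blocks. The argument is of a type familiar from control theory, and we
drop the powers of $z_c$.

Consider first the restriction $\mathfrak g_l$ of $\mathfrak g$ to ${\cal R}_l$.
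Let $\phi$ be the normalized state (\ref{phi}) and $\Pi=|\phi\rangle\langle\phi|$.
We saw below eq.~(\ref{h}) that $i\Pi\in\mathfrak g_l$. For $\chi\in{\cal R}_l$
orthogonal to $\phi$, put
$J_\chi=|\chi\rangle\langle\phi|-|\phi\rangle\langle\chi|$, and let ${\cal X}$ be
the set of $\chi$ with $J_\chi\in\mathfrak g_l$. This is a complex vector space,
since $[i\Pi,J_\chi]=J_{-i\chi}$. For any $Y\in\mathfrak g_l$ we have
\[
-[i\Pi,[i\Pi,Y]]=J_\eta,\qquad \eta=(1-\Pi)Y\phi,
\]
so that $\eta\in{\cal X}$. The remainder $Y_0=Y-J_\eta$ commutes with $\Pi$, and
$Y_0\phi=y\phi$ for some number $y$. From $[Y_0,J_\chi]=J_{(Y_0-y)\chi}$ we see
that $Y_0{\cal X}\subset{\cal X}$. The span of $\phi$ and ${\cal X}$ is thus
invariant under every $Y$, and by irreducibility it is all of ${\cal R}_l$. Hence
$\mathfrak g_l$ contains all $J_\chi$, and these generate $su(d_l)$.

To separate the blocks we proceed downward in $k\ge2$. Assume the claim for all
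$l>2k+1$, and subtract from $i\hat H_{2k}$ its traceless parts on those blocks.
The resulting element $Z\in\mathfrak g$ equals $ih_l\Pi$ on ${\cal R}_l$ for
$l=2k$ and $l=2k+1$, and it is a multiple of the identity on every other block.
The map $Y\mapsto-[Z,[Z,Y]]$ multiplies the parts $J_\eta$ of $Y$ in these two
blocks by $h_{2k}^2$ and $h_{2k+1}^2$, and it annihilates everything else. Since
$h_{2k+1}>h_{2k}>0$, a linear combination of this map and its square isolates
either part. By the previous paragraph $\eta$ is arbitrary, and the claim follows
for $l=2k$ and $l=2k+1$. Now every element of the connected Lie group with
algebra $\mathfrak g$ is a finite product of operators $\exp(-i\tau\hat V)$
\cite{Jurdjevic}. Within the weak-coupling model (\ref{ham}), a finite sequence
of two-body interactions can therefore realize any special unitary
transformations of the blocks ${\cal R}_l$, chosen independently of one another.

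Eigenstates shared by all two-body interactions are also known from the nuclear
shell model, where they are examples of partial dynamical symmetry and are tied
to energies that are linear in the couplings \cite{Talmi}. Four fermions in a
$j=9/2$ shell have two such states that ordinary selection rules do not predict
\cite{Escuderos,VanIsacker}. The list (\ref{list}) shows that no such accident
occurs for rotating bosons at larger $N$ or $L$. In the language that Moudgalya
and Motrunich \cite{Moudgalya} use for many-body scars, eq.~(\ref{main}) gives all
irreducible blocks, and eq.~(\ref{list}) all singlets, of the algebra generated
by the interactions. Our result concerns structure that is common to all
interactions. A particular interaction may have further closed-form solutions,
such as the Laughlin states of the contact interaction at $L\ge N(N-1)$. We have
also not excluded an excited level whose energy is linear in the $v_m$ while its
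wave function varies with them.

In summary, we decomposed the Hilbert space of rotating bosons in the lowest
Landau level into irreducible blocks for every particle number and angular
momentum. At fixed center-of-mass angular momentum there are at most two blocks,
the known ladder state and its orthogonal complement. This completes the list of
interaction-independent eigenstates, fixes the optimal band structure of the
Hamiltonian, and shows that two-body interactions generate the full special
unitary group of each complement.

\end{document}
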